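\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[A short proof of symplectization rigidity]
{A Short Proof of Overtwisted Symplectization Rigidity in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Iida's theorem that closed overtwisted contact
three-manifolds with symplectomorphic symplectizations are contactomorphic,
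and of the underlying statement about plane fields, which holds for all
contact structures. We glue together the ends of an $h$-cobordism cut out of
the symplectization and observe that the resulting closed four-manifold is
parallelizable. In a parallelization, the symplectic form itself gives the
required homotopy of plane fields. No classification of plane fields or of
almost-complex structures is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\xi=\ker\alpha$ be a cooriented contact structure on a closed connected
oriented three-manifold $Y$, with $\alpha\wedge d\alpha>0$. The symplectic
manifold
\[
  S(Y,\alpha)=\bigl(\R_t\times Y,\ d(e^t\alpha)\bigr)
\]
is called the symplectization. Rescaling $\alpha$ does not change it up to
symplectomorphism, by \eqref{eq:lift} below, so it is also denoted by
$S(Y,\xi)$.

In dimensions five and higher, Courte showed that the symplectization need
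not remember even the diffeomorphism type of a contact manifold
\cite{Courte}. The remaining dimension is the subject of
\cite[Problem~40]{McDuffSalamon}.

\begin{question}[Three-dimensional symplectization question]
Must two closed contact three-manifolds with symplectomorphic
symplectizations be contactomorphic?
\end{question}

Iida recently gave an affirmative answer for pairs of overtwisted structures.
Our aim is to simplify the proof.

\begin{theorem}[Overtwisted rigidity \cite{Iida}]\label{thm:main}
For $i=0,1$, let $\xi_i$ be a positive cooriented overtwisted contact
structure on a closed connected oriented three-manifold $Y_i$. There is a
symplectomorphism $S(Y_0,\xi_0)\to S(Y_1,\xi_1)$, exact or not, if and only
if there is a coorientation-preserving contactomorphism
$(Y_0,\xi_0)\to(Y_1,\xi_1)$. For any positive defining forms $\alpha_i$, each
such contactomorphism has a lift to the symplectizations that pulls
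$e^t\alpha_1$ back to $e^t\alpha_0$.
\end{theorem}

Eliashberg's classification \cite{Eliashberg} reduces this to a statement in
which the contact structures may also be tight.

\begin{theorem}[Formal rigidity \cite{Iida}]\label{thm:formal}
For $i=0,1$, let $\xi_i$ be a positive cooriented contact structure on a
closed connected oriented three-manifold $Y_i$. If $S(Y_0,\xi_0)$ and
$S(Y_1,\xi_1)$ are symplectomorphic, then $\xi_0$ and $f^*\xi_1$ are
homotopic as oriented plane fields for some orientation-preserving
diffeomorphism $f\colon Y_0\to Y_1$.
\end{theorem}

That $Y_0$ and $Y_1$ are diffeomorphic follows from work of Kwasik--Schultz
\cite{KwasikSchultz} and Turaev \cite{Turaev}; see also
\cite[Section~6]{HausmannJahren}. The point of Theorem~\ref{thm:formal} is
the comparison of the plane fields. To make it, Iida deforms the
symplectomorphism to a product map through proper maps, and then applies
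Gompf's theorem that homeomorphisms act functorially on homotopy classes of
almost-complex structures on $\R\times Y$ \cite{Gompf}. This relies on the
proper-homotopy invariance of spin and $\mathrm{Spin}^c$ structures, and on
the classification of almost-complex structures by the invariants $\Gamma$
and $\widetilde\Theta$. The sequel \cite{IidaSequel} quotes
Theorem~\ref{thm:formal} from \cite{Iida}, and we know of no other proof.

We replace this part of the argument by Proposition~\ref{prop:transport},
whose proof needs only classical characteristic classes of a closed
four-manifold. Proper homotopies, invertible cobordisms, almost-complex
structures, and Gompf's invariants all disappear. The theorems of
Kwasik--Schultz and Turaev, which depend on geometrization, and the theorem
of Eliashberg are quoted here as they are in \cite{Iida}.

\subsection*{Outline of the proof}
There are four steps.
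\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item A slice of one symplectization and a high slice of the other bound an
$h$-cobordism $W$.
\item The two boundary components of $W$ can be identified by a
diffeomorphism $f$ so that their inclusions into $W$ become homotopic.
\item Gluing them by $f$ gives a closed four-manifold with the cohomology
ring of $S^1\times Y_0$. It is therefore parallelizable.
\item In the induced parallelization of $W$, the symplectic form is a map
from $W$ to the space of nondegenerate skew forms on $\R^4$. Composing this
map with the homotopy in \textup{(ii)} gives a homotopy of the plane fields.
\end{enumerate}

The use of volume in (i), the appeal to Kwasik--Schultz and Turaev in (ii),
and the deduction of Theorem~\ref{thm:main} from Theorem~\ref{thm:formal}
follow \cite{Iida}. Cutting between two slices is classical
\cite[Proposition~3.3]{HausmannJahren}. Our contribution is the use of (iii)
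and (iv), whose ingredients are also old. The parallelizability criterion
goes back to Hirzebruch--Hopf and Dold--Whitney
\cite{HirzebruchHopf,DoldWhitney}. Closing up an $h$-cobordism and comparing
it with a mapping torus is a familiar device in surgery theory; see for
example \cite{Kreck}. Relative versions of the characteristic numbers in (iii)
underlie both Gompf's invariants and the Kirby--Melvin invariants of framings
\cite{KirbyMelvin}.

\subsection*{Organization of the paper}
After the preliminaries in Section~\ref{sec:conventions}, steps (i) and (ii)
occupy Sections~\ref{sec:volume} and~\ref{sec:simple}.
Section~\ref{sec:parallel} contains steps (iii) and (iv). The two theorems
are deduced in Sections~\ref{sec:formal} and~\ref{sec:overtwisted}.

\section{Conventions and a preliminary lemma}\label{sec:conventions}

Manifolds are smooth, and $Y$, $Y_0$, $Y_1$ always denote closed connected
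oriented three-manifolds. On such a manifold, orienting a plane field is the
same as coorienting it. A contact form $\alpha$ is \emph{positive} if
$\alpha\wedge d\alpha>0$. In that case $\omega=d(e^t\alpha)$ induces the
product orientation of $\R\times Y$, because
\begin{equation}\label{eq:volume}
  \omega\wedge\omega=2e^{2t}\,dt\wedge\alpha\wedge d\alpha.
\end{equation}

An \emph{$h$-cobordism} $(W,j_0,j_1)$ from $Y_0$ to $Y_1$ is a compact
oriented four-manifold $W$ with embeddings $j_i\colon Y_i\to W$ that identify
$\partial W$ with $-Y_0\sqcup Y_1$ and are both homotopy equivalences.

\begin{lemma}[From two-forms to plane fields]\label{lem:forms}
Let $\alpha_0$ and $\alpha_1$ be positive contact forms on $Y$. If
$d\alpha_0$ and $d\alpha_1$ are homotopic through nowhere-zero two-forms,
then $\ker\alpha_0$ and $\ker\alpha_1$ are homotopic as oriented plane
fields.
\end{lemma}

\begin{proof}
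Let $\beta_s$, $0\le s\le1$, be the homotopy, and put $\gamma_s=*\beta_s$,
where $*$ is the Hodge star of a metric on $Y$. Then
$\gamma_s\wedge\beta_s>0$. For $i=0,1$ we also have
$\alpha_i\wedge\beta_i>0$, so no convex combination of $\alpha_i$ and
$\gamma_i$ has a zero. Thus $\alpha_0,\gamma_0,\gamma_1,\alpha_1$ are joined
successively through nowhere-zero one-forms. Take their kernels.
\end{proof}

\section{Symplectic volume and the cobordism between two slices}
\label{sec:volume}

\begin{proposition}[The region between two slices]\label{prop:cobordism}
Let $\alpha_i$ be a positive contact form on $Y_i$, and suppose that
$S(Y_0,\alpha_0)$ and $S(Y_1,\alpha_1)$ are symplectomorphic. Then there are
an $h$-cobordism $(W,j_0,j_1)$ from $Y_0$ to $Y_1$, a symplectic form
$\omega$ on $W$, and a constant $T$ such that
\[
  j_0^*\omega=d\alpha_0,\qquad j_1^*\omega=e^T d\alpha_1.
\]
\end{proposition}

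\begin{proof}
Regard the two symplectizations as a single symplectic manifold $(V,\omega)$
with two product decompositions, and let $t_0,t_1\colon V\to\R$ be their
$\R$-coordinates. Choose $T$ so that $|t_1|<T$ on the compact set
$\{t_0=0\}$. Then $t_0$ has a constant nonzero sign on each of the connected
sets
\[
  E_+=\{t_1\ge T\},\qquad E_-=\{t_1\le -T\}.
\]
By \eqref{eq:volume}, the volume of $E_+$ is infinite and that of
$\{t_0\le0\}$ is finite. Hence $t_0>0$ on $E_+$. If $t_0$ were positive on
$E_-$ too, the closed noncompact set $\{t_0\le0\}$ would lie in the compact
set $\{|t_1|\le T\}$. Hence $t_0<0$ on $E_-$.

It follows that $W=\{t_0\ge0\}\cap\{t_1\le T\}$ is a closed subset of
$\{|t_1|\le T\}$, so it is compact. The half-cylinders $\{t_0\le0\}$ and
$E_+$ are disjoint, and $W$ is the complement of their interiors. Thus
\[
  V=\bigl((-\infty,0]\times Y_0\bigr)\cup_{j_0}W\cup_{j_1}
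    \bigl([T,\infty)\times Y_1\bigr),
\]
where $j_0$ and $j_1$ are the inclusions of the slices $\{t_0=0\}$ and
$\{t_1=T\}$. They pull $\omega$ back to the stated forms. Orient $W$ by
$\omega$. Since $t_0$ increases into $W$ along the first slice and $t_1$
increases out of $W$ along the second, \eqref{eq:volume} gives
$\partial W=-Y_0\sqcup Y_1$.

Finally, $V$ deformation retracts onto $W$ by collapsing the half-cylinders.
It also deformation retracts onto either slice, by the corresponding product
decomposition. So $j_0$ and $j_1$ are homotopy equivalences into $W$.
\end{proof}

\section{Simple homotopy and the identification of the ends}
\label{sec:simple}

We quote two theorems of three-manifold topology.

\begin{theorem}[Kwasik--Schultz]\label{thm:KS}
If $(W,j_0,j_1)$ is an $h$-cobordism from $Y_0$ to $Y_1$, then $j_0$ and
$j_1$ are simple homotopy equivalences.
\end{theorem}

\begin{theorem}[Turaev]\label{thm:Turaev}
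Every simple homotopy equivalence $Y_0\to Y_1$ of degree $+1$ is homotopic to
a diffeomorphism.
\end{theorem}

\begin{proof}[Sources]
These are the main theorem of \cite[p.~736]{KwasikSchultz} and
\cite[Theorem~I]{Turaev}. Both are stated there for connected sums of
hyperbolic, Seifert fibered, and Haken manifolds. By prime decomposition and
geometrization \cite{Perelman}, this is no restriction. Turaev obtains a PL
homeomorphism, which in dimension three is homotopic to a diffeomorphism
\cite{Munkres}.
\end{proof}

\begin{corollary}[Identification of the ends]\label{cor:ends}
For every $h$-cobordism $(W,j_0,j_1)$ from $Y_0$ to $Y_1$, there is an
orientation-preserving diffeomorphism $f\colon Y_0\to Y_1$ such that
$j_1\circ f$ is homotopic to $j_0$.
\end{corollary}

\begin{proof}
Let $r$ be a homotopy inverse of $j_1$. Inverses and composites of simple
homotopy equivalences are simple, so $r\circ j_0$ is simple by
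Theorem~\ref{thm:KS}. It has degree $+1$ because
$j_{0*}[Y_0]=j_{1*}[Y_1]$ in $H_3(W;\Z)$. Theorem~\ref{thm:Turaev} gives a
diffeomorphism $f\simeq r\circ j_0$, and then $j_1\circ f\simeq j_0$.
\end{proof}

\section{Parallelizations and nondegenerate two-forms}\label{sec:parallel}

\subsection{A parallelizability criterion}

\begin{lemma}[Homological criterion]\label{lem:parallel}
Let $X$ be a closed connected oriented four-manifold. If some map
$g\colon S^1\times Y\to X$ induces an isomorphism on integral homology, then
$X$ is parallelizable.
\end{lemma}

\begin{proof}
The map $g$ induces isomorphisms of cohomology rings over $\R$ and over
$\Z/2$. Hence the Euler characteristic and signature of $X$ vanish, as those
of $S^1\times Y$ do. By the signature theorem
\cite[Theorem~19.4]{MilnorStasheff},
\[
  \langle e(TX),[X]\rangle=\chi(X)=0,\qquad
  \langle p_1(TX),[X]\rangle=3\sigma(X)=0.
\]
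A class in $H^2(S^1\times Y;\Z/2)$ has the form $a+\theta b$, where
$a\in H^2(Y;\Z/2)$, $b\in H^1(Y;\Z/2)$, and $\theta\in H^1(S^1;\Z/2)$. Its
square is $a^2+\theta^2b^2=0$. By Wu's formula
\cite[Theorem~11.14]{MilnorStasheff}, we get $w_2(TX)\,x=x^2=0$ for all
$x\in H^2(X;\Z/2)$. So $w_2(TX)=0$ by Poincar\'e duality.

The vanishing of $w_2$, $e$, and $p_1$ implies that $TX$ is trivial
\cite{DoldWhitney}; we recall why. Since $w_2=0$, the structure group lifts
to the $2$-connected group $\mathrm{Spin}(4)=S^3\times S^3$. So $TX$ is
trivial over the complement of an open ball, which has the homotopy type of a
three-complex. Thus $TX$ is the pullback, by a degree-one map $X\to S^4$, of
an oriented bundle with $e=p_1=0$. Oriented four-plane bundles over $S^4$ are
classified by $(m,n)\in\pi_3(\mathrm{SO}(4))\cong\Z^2$, and in the usual
basis $e=\pm(m+n)$ and $p_1=\pm2(m-n)$; compare \cite[\S3]{Milnor}. Hence
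$m=n=0$.
\end{proof}

\subsection{Comparing the two ends}

\begin{proposition}[Transport of a nondegenerate form]\label{prop:transport}
Let $(W,j_0,j_1)$ be an $h$-cobordism from $Y$ to itself such that $j_0$ and
$j_1$ are homotopic. For every nondegenerate two-form $\omega$ on $W$, the
forms $j_0^*\omega$ and $j_1^*\omega$ are homotopic through nowhere-zero
two-forms on $Y$.
\end{proposition}

\begin{proof}
Let $H\colon[0,1]\times Y\to W$ be a smooth homotopy from $j_0$ to $j_1$.
Using collars, form the closed connected oriented smooth four-manifold
\[
  X=W\big/\bigl(j_0(y)\sim j_1(y)\bigr).
\]
The quotient map $q\colon W\to X$ has invertible differential everywhere, and
$\iota=q\circ j_0=q\circ j_1$ is an embedding of $Y$ in $X$.

We first show that $X$ is parallelizable. The map $H$ is a homotopy
equivalence, because $j_0$ is one, and it restricts to a homeomorphism
$\{0,1\}\times Y\to\partial W$. By the five lemma, it induces an isomorphism
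\[
  H_*\bigl([0,1]\times Y,\{0,1\}\times Y\bigr)\cong H_*(W,\partial W).
\]
It also descends to a map of pairs
\[
  g\colon\bigl(S^1\times Y,\{0\}\times Y\bigr)\longrightarrow
  \bigl(X,\iota(Y)\bigr),\qquad S^1=[0,1]/(0\sim1).
\]
When the subspaces are collapsed to points, $g$ and $H$ become the same map.
So $g$ is an isomorphism on relative homology. Since it is a homeomorphism on
the subspaces, the five lemma shows that it is an isomorphism on absolute
homology. Lemma~\ref{lem:parallel} now applies.

Choose a smooth parallelization $\tau_x\colon T_xX\to\R^4$, $x\in X$. For
$w\in W$, the isomorphism $\tau_{q(w)}\circ dq_w\colon T_wW\to\R^4$ carries
$\omega_w$ to a nondegenerate skew form $\Omega_w$ on $\R^4$. Define
two-forms $\beta_s$ on $Y$, for $0\le s\le1$, by
\begin{equation}\label{eq:beta}
  (\beta_s)_y(u,v)
  =\Omega_{H(s,y)}\bigl(\tau(d\iota(u)),\,\tau(d\iota(v))\bigr),
  \qquad u,v\in T_yY.
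\end{equation}
For $s=0,1$ we have $H(s,y)=j_s(y)$ and $d\iota=dq\circ dj_s$, so
$\beta_s=j_s^*\omega$. For every $s$ and $y$, the subspace
$\tau(d\iota(T_yY))\subset\R^4$ has dimension three, whereas an isotropic
subspace of $\Omega_{H(s,y)}$ has dimension at most two. Hence
$(\beta_s)_y\ne0$.
\end{proof}

\section{Proof of formal rigidity}\label{sec:formal}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Let $\alpha_i$ be a positive contact form defining the cooriented structure
$\xi_i$. Take $(W,j_0,j_1)$, $\omega$, and $T$ from
Proposition~\ref{prop:cobordism}, and take $f$ from
Corollary~\ref{cor:ends}. Then $(W,j_0,j_1\circ f)$ is an $h$-cobordism from
$Y_0$ to itself whose boundary embeddings are homotopic. By
Proposition~\ref{prop:transport}, the forms
\[
  j_0^*\omega=d\alpha_0
  \qquad\text{and}\qquad
  (j_1\circ f)^*\omega=d\bigl(e^Tf^*\alpha_1\bigr)
\]
are homotopic through nowhere-zero two-forms. The contact form
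$e^Tf^*\alpha_1$ defines $f^*\xi_1$, and it is positive because $f$ preserves
orientation. By Lemma~\ref{lem:forms}, the oriented plane fields $\xi_0$ and
$f^*\xi_1$ are homotopic.
\end{proof}

\section{Proof of overtwisted rigidity}\label{sec:overtwisted}

\begin{theorem}[Eliashberg]\label{thm:Eliashberg}
Let $\xi$ and $\xi'$ be positive cooriented overtwisted contact structures on
$Y$ that are homotopic as oriented plane fields. Then $\psi^*\xi'=\xi$, with
coorientations, for some diffeomorphism $\psi$ isotopic to the identity.
\end{theorem}

\begin{proof}[Source]
The classification in \cite{Eliashberg} provides a path of contact structures
from $\xi$ to $\xi'$, and Gray's theorem \cite{Gray} realizes the path by an
isotopy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the symplectizations are symplectomorphic, take $f$ from
Theorem~\ref{thm:formal}. Theorem~\ref{thm:Eliashberg} applies to the
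overtwisted structures $\xi_0$ and $f^*\xi_1$, and $f\circ\psi$ is the
required contactomorphism.

In the other direction, let $\varphi\colon(Y_0,\xi_0)\to(Y_1,\xi_1)$ be a
coorientation-preserving contactomorphism, so that
$\varphi^*\alpha_1=e^u\alpha_0$ for a function $u$ on $Y_0$. The
diffeomorphism
\begin{equation}\label{eq:lift}
  (t,y)\longmapsto\bigl(t-u(y),\varphi(y)\bigr)
\end{equation}
pulls $e^t\alpha_1$ back to $e^{t-u}e^u\alpha_0=e^t\alpha_0$. In particular,
it is a symplectomorphism.
\end{proof}

\end{document}
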